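\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Positive Bases Agree with the Kazhdan--Lusztig Basis\\ below Codimension Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest length difference at which a positive basis of a symmetric group algebra, in the sense of Pylyavskyy, can deviate from the Kazhdan--Lusztig basis. It is eight, in every $S_n$ with $n\geq 8$. We also show that no deviation occurs on a Bruhat interval, of any length, which splits into patterns on at most seven letters. This proves Pylyavskyy's two monotonicity conjectures for all such intervals, though not in general. It follows as well that the integral intersection cohomology complex of a type~$A$ Schubert variety has no torsion in codimension less than eight, so that the known examples in $S_8$ have the least codimension possible in any rank.
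\end{abstract}

\section{Introduction}

For $w\in S_n$, let $C_w=\sum_{x\leq w}P_{x,w}(1)\,x$ be the Kazhdan--Lusztig basis element \cite{KL79}, specialised to the group algebra $\R S_n$. For a simple reflection $s$, put $b_s=1+s$. Following Pylyavskyy \cite{Py}, a basis $(A_w)_{w\in S_n}$ of $\R S_n$, with $A_w=\sum_x a_{x,w}\,x$, is called \emph{positive} if
\begin{itemize}\itemsep=0pt
\item $a_{w,w}=1$, and $a_{x,w}=0$ whenever $x\neq w$ and $\ell(x)\geq\ell(w)$;
\item $a_{sw,w}\geq 1$ whenever $sw<w$, and $a_{ws,w}\geq 1$ whenever $ws<w$;
\item left and right multiplication by each $b_s$ have nonnegative matrices in this basis.
\end{itemize}
The Kazhdan--Lusztig basis is positive, and so is the specialised $p$-Kazhdan--Lusztig basis for every prime~$p$. The definition is tied to a question of Goertzen and Williamson \cite{GW}: to what extent can the numbers $P_{x,w}(1)$ be recovered from positivity in the group algebra?

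Given $x\leq w$, let $W_{x,w}$ be the subgroup of $S_n$ generated by the elements $y\inv z$ with $y,z\in[x,w]$. We call its orbits on $\{1,\dots,n\}$ the \emph{blocks} of the interval $[x,w]$. Our main result reads as follows.

\begin{Theorem}\label{Thm_Main}
Let $(A_w)$ be a positive basis of $\R S_n$ and let $x\leq w$. Suppose that at least one of the following holds:
\begin{itemize}\itemsep=0pt
\item $\ell(w)-\ell(x)\leq 7$;
\item every block of $[x,w]$ has at most $7$ elements.
\end{itemize}
Then $a_{x,w}=P_{x,w}(1)$.
\end{Theorem}

For every $n\geq 8$, neither occurrence of $7$ can be replaced by $8$ (see Example~\ref{eg:sharp}).

Pylyavskyy proved the equality $a_{x,w}=P_{x,w}(1)$ for all $n$ when $\ell(w)-\ell(x)=1$ \cite[Lemma~2.5]{Py}. By computer, he showed that there is only one positive basis for $n\leq 7$ and classified the positive bases for $n=8$ \cite[Theorem~5.4]{Py}. He conjectured that the coefficients of any positive basis decrease along the Bruhat order, and that they do so strictly at the same steps as the numbers $P_{x,w}(1)$ \cite[Conjectures~7.1 and~7.2]{Py}. We do not settle these conjectures in full. Theorem~\ref{Thm_Main} proves them, in every rank, on all the intervals to which it applies.

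The obstacle in passing from small $n$ to all $n$ is that a positive basis need not come from geometry, so $a_{x,w}$ has no reason to depend only on the singularity of a Schubert variety. Moreover, the axioms do not prescribe the sign of $a_{x,w}-P_{x,w}(1)$. We show that a first deviation can be pushed down the weak order if it is positive, and up the weak order if it is negative, until it meets an obstruction which involves only the Kazhdan--Lusztig $\mu$-function. The downward half follows Williamson's method of comparing all descents of a permutation \cite{Wi12}, and the upward half extends the proof of \cite[Lemma~2.5]{Py}. We then prove that an obstruction has a single nontrivial block, and remains an obstruction when all other letters are deleted. A published calculation of Williamson in $S_7$ finishes the argument. It is the only computer input to the proof of Theorem~\ref{Thm_Main}.

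Blocks are studied in Section~\ref{sec:blocks} and the theorem is proved in Section~\ref{sec:trapped}. Section~\ref{sec:applications} contains three applications: to the monotonicity conjectures, to the $W$-graphs of positive bases, and to torsion in the intersection cohomology of Schubert varieties.

\section{Blocks of a Bruhat interval}\label{sec:blocks}

We write a permutation $w$ as $[w(1)\dots w(n)]$, and denote the longest element of $S_n$ by $w_0$. The \emph{Bruhat graph} has an edge $y\to yt$, labelled by $t$, for each transposition $t=(i\ j)$ with $i<j$ and $y(i)<y(j)$. A maximal chain of $[x,w]$ is the same thing as a directed path from $x$ to $w$ with $\ell(w)-\ell(x)$ edges.

The first two lemmas are essentially known. See Dyer \cite{Dy91} for reflection subgroups attached to intervals, Tsukerman--Williams \cite{TW} for the partition into blocks, and Billey--Braden \cite{BBr} and Woo--Yong \cite{WY} for Kazhdan--Lusztig polynomials and patterns. We include proofs of the versions that we need.

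\begin{Lemma}\label{lem:chain}
The group $W_{x,w}$ is generated by the labels of any one maximal chain of $[x,w]$. Hence it is the product of the symmetric groups on the blocks, and each block has at most $\ell(w)-\ell(x)+1$ elements.
\end{Lemma}

\begin{proof}
Bruhat intervals are shellable \cite[Section~2.7]{BB}, so one can pass between any two maximal chains by changing one element at a time. Such a change replaces two consecutive labels $t_1$, $t_2$ by labels $t_3$, $t_4$ with $t_1t_2=t_3t_4\neq e$. If this product has order two, then $\{t_1,t_2\}=\{t_3,t_4\}$. Otherwise it is a $3$-cycle, and both pairs generate the symmetric group on its support. Thus the group generated by the labels does not depend on the chain. Every element of $[x,w]$ lies on a maximal chain, so this group is $W_{x,w}$.

A group generated by transpositions is the product of the symmetric groups on its orbits, and an orbit of size $m$ requires at least $m-1$ transpositions.
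\end{proof}

Fix $x\leq w$ and put $W'=W_{x,w}$. We regard $W'$ as a Coxeter group, generated by the transpositions of consecutive elements of a block. For $y\in xW'$, let $\pi(y)$ be the element of $W'$ whose values on each block are in the same relative order as those of $y$. Then $\pi(yg)=\pi(y)g$ for $g\in W'$, so $\pi\colon xW'\to W'$ is a bijection. For a block $B$, we write $y_B\in S_{|B|}$ for the corresponding component of $\pi(y)$. It is the pattern of $y$ in the positions $B$.

\begin{Example}
For $x=[14325]$ and $w=[34512]$, the maximal chain
\[
[14325]\to[34125]\to[34215]\to[34512]
\]
has labels $(1\ 3)$, $(3\ 4)$, $(3\ 5)$. The blocks are $\{2\}$ and $B=\{1,3,4,5\}$, and we have $x_B=[1324]$ and $w_B=[3412]$.
\end{Example}

\begin{Lemma}\label{lem:product}
The map $\pi$ restricts to an isomorphism of posets $[x,w]\to\prod_B[x_B,w_B]$, where $B$ runs over the blocks. For $x\leq u\leq v\leq w$ we have
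\[
\ell(v)-\ell(u)=\sum_B\big(\ell(v_B)-\ell(u_B)\big)\qquad\hbox{and}\qquad P_{u,v}(q)=\prod_B P_{u_B,v_B}(q).
\]
\end{Lemma}

\begin{proof}
If $y\in xW'$ and $t\in W'$ is a transposition, then $y\to yt$ is an edge of the Bruhat graph of $S_n$ if and only if $\pi(y)\to\pi(y)t$ is an edge of the Bruhat graph of $W'$. Let $u,v\in[x,w]$. A directed path from $u$ to $v$ stays inside $[x,w]\subseteq xW'$. So $\pi$ gives a label-preserving bijection between the paths from $u$ to $v$ in $S_n$ and the paths from $\pi(u)$ to $\pi(v)$ in $W'$. This proves the statement about posets. It also proves the formula for lengths, because a length difference is the number of edges in a longest path.

By a theorem of Dyer (\cite{Dy93}, see \cite[Theorem~5.3.4]{BB}), the polynomial $\widetilde R_{u,v}(q)$ counts, by number of edges, the paths from $u$ to $v$ whose labels increase in a fixed reflection ordering. The lexicographic order on transpositions is a reflection ordering of $S_n$, and its restriction is a reflection ordering of $W'$. Hence $\widetilde R_{u,v}=\widetilde R_{\pi(u),\pi(v)}$ for all $u\leq v$ in $[x,w]$. These polynomials determine the $R$-polynomials of all subintervals, and hence their Kazhdan--Lusztig polynomials. Therefore $P_{u,v}=P_{\pi(u),\pi(v)}$, and the latter is a product over the factors of $W'$.
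\end{proof}

Next we multiply both ends of an interval by a simple reflection.

\begin{Lemma}\label{lem:slide}
Let $x\leq w$, and let $s$ be a right descent of both $x$ and $w$, or a right ascent of both. Then $xs\leq ws$ and $W_{xs,ws}\subseteq sW_{x,w}s$.
\end{Lemma}

\begin{proof}
Put $W'=W_{x,w}$ and $d=\ell(w)-\ell(x)=\ell(ws)-\ell(xs)$. By Lemma~\ref{lem:chain}, it suffices to find a path from $xs$ to $ws$ with $d$ edges and with labels in $sW's$.

Suppose that $s\notin W'$, and take a maximal chain of $[x,w]$. If $y\to yt$ is one of its edges, with $t=(i\ j)$ and $i<j$, then $t\neq s$ and so $s(i)<s(j)$. Hence $ys\to yts$ is an edge, with label $sts$. These edges form the required path.

Suppose that $s\in W'$. Then $s$ is a Coxeter generator of $W'$, and it is a descent of both $\pi(x)$ and $\pi(w)$ or an ascent of both. By the lifting property $\pi(x)s\leq\pi(w)s$, and by Lemma~\ref{lem:product} the lengths of these two elements of $W'$ differ by $d$. Applying $\pi\inv$ to a maximal chain between them gives the required path.
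\end{proof}

We call a pair $(x,w)$ \emph{small} if $x\leq w$ and one of the two hypotheses of Theorem~\ref{Thm_Main} holds.

\begin{Proposition}\label{prop:closed}
If $(x,w)$ is small, then so are the following pairs:
\begin{enumerate}\itemsep=0pt
\item[$1)$] $(u,v)$, for $x\leq u\leq v\leq w$;
\item[$2)$] $(x\inv,w\inv)$ and $(ww_0,xw_0)$;
\item[$3)$] $(xs,ws)$, for $s$ a common right descent or a common right ascent of $x$ and $w$;
\item[$4)$] $(sx,sw)$, for $s$ a common left descent or a common left ascent of $x$ and $w$.
\end{enumerate}
\end{Proposition}

\begin{proof}
None of these operations increases the length difference. So it is enough to see that the group of the new pair lies in a conjugate of $W_{x,w}$. Directly from the definition,
\[
W_{u,v}\subseteq W_{x,w},\qquad W_{x\inv,w\inv}=xW_{x,w}x\inv,\qquad W_{ww_0,xw_0}=w_0W_{x,w}w_0.
\]
Part 3) is Lemma~\ref{lem:slide}, and part 4) follows from it by taking inverses.
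\end{proof}

\section{Trapped pairs}\label{sec:trapped}

For $y<v$, let $\mu(y,v)$ be the coefficient of $q^{(\ell(v)-\ell(y)-1)/2}$ in $P_{y,v}(q)$. We set $\mu(y,v)=0$ if $y\not<v$. Recall from \cite{KL79} that
\begin{equation}\label{eq:KL}
b_sC_v=\begin{cases}2C_v&\text{if } sv<v,\\[2pt] C_{sv}+\displaystyle\sum_{sy<y}\mu(y,v)\,C_y&\text{if } sv>v,\end{cases}
\end{equation}
that the analogous formula holds on the right, and that
\begin{equation}\label{eq:sym}
\mu(y,v)=\mu(y\inv,v\inv)=\mu(vw_0,yw_0).
\end{equation}

\begin{Definition}
Let $x,w\in S_n$ with $w\neq e$. The pair $(x,w)$ is \emph{trapped} if
\begin{itemize}\itemsep=0pt
\item for every simple reflection $s$ with $sw<w$, we have $sx<x$ and $\mu(x,sw)\neq0$;
\item for every simple reflection $s$ with $ws<w$, we have $xs<x$ and $\mu(x,ws)\neq0$.
\end{itemize}
\end{Definition}

In a trapped pair, $x<w$ and $\ell(w)-\ell(x)$ is even. By \eqref{eq:KL}, the pair $(x,w)$ is trapped exactly when $x\neq w$ and $C_x$ occurs in all of the products $b_sC_{sw}$ (for $sw<w$) and $C_{ws}b_s$ (for $ws<w$).

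Williamson \cite[Section~4]{Wi12} bounds the characters of parity sheaves recursively, keeping at each $w$ the terms common to the products attached to its descents. He calls $w$ separated if only the leading term is left, and he finds by computer that every element of $S_m$ is separated when $m\leq7$. In our language, this says the following.

\begin{Theorem}[{\cite[Section~5.1]{Wi12}}]\label{Thm_W}
If $m\leq 7$, then $S_m$ contains no trapped pair.
\end{Theorem}

The next proposition carries this finite statement to every rank.

\begin{Proposition}\label{prop:core}
Let $(x,w)$ be a trapped pair in $S_n$. Then $[x,w]$ has exactly one block $B$ with more than one element, and $(x_B,w_B)$ is a trapped pair in $S_{|B|}$.
\end{Proposition}

\begin{proof}
If $s=(k\ \,k{+}1)$ is a right descent of $w$, then $x<ws<w$, and so $s\in W_{x,w}$. In other words,
\begin{equation}\label{eq:sameblock}
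w(k)>w(k+1)\quad\Longrightarrow\quad k \text{ and } k+1 \text{ lie in the same block}.
\end{equation}

Fix such a descent $s$, and let $B$ be the block containing $k$ and $k+1$. For each block $B'$, put $d_{B'}=\ell((ws)_{B'})-\ell(x_{B'})$. Since $xs<x$, the entries of $x$ and of $ws$ in positions $k$, $k+1$ are in opposite orders. Thus $x_B\neq(ws)_B$, and $d_B>0$. Let $B'\neq B$ be a block with more than one element. Then $(ws)_{B'}=w_{B'}$. If this were equal to $x_{B'}$, then by Lemma~\ref{lem:product} all elements of $[x,w]$ would agree on $B'$, and $W_{x,w}$ would fix $B'$ pointwise. Hence $d_{B'}>0$ too.

Let $r$ be the number of blocks with more than one element. Lemma~\ref{lem:product} and the degree bound for Kazhdan--Lusztig polynomials give
\[
\deg P_{x,ws}\leq\sum_{|B'|>1}\frac{d_{B'}-1}{2}=\frac{\ell(ws)-\ell(x)-r}{2}.
\]
As $\mu(x,ws)\neq 0$, we conclude that $r=1$.

We have $w_B\neq e$. Let $s'$ be any right descent of $w_B$. It corresponds to consecutive elements $i<j$ of $B$ with $w(i)>w(j)$. There is some $l$ with $i\leq l<j$ and $w(l)>w(l+1)$. By \eqref{eq:sameblock}, and because all other blocks are singletons, both $l$ and $l+1$ belong to $B$. This forces $l=i$ and $j=i+1$. So $t=(i\ j)$ is a simple reflection of $S_n$ and a right descent of $w$, with $(wt)_B=w_Bs'$. From $xt<x$ we get $x_Bs'<x_B$, and Lemma~\ref{lem:product} gives $\mu(x_B,w_Bs')=\mu(x,wt)\neq0$.

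For the left descents, apply the same argument to $(x\inv,w\inv)$, which is trapped by \eqref{eq:sym}. Its nontrivial block is $x(B)=w(B)$, and its patterns on this block are $(x_B)\inv$ and $(w_B)\inv$.
\end{proof}

\begin{Corollary}\label{cor:notsmall}
A trapped pair is not small.
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:core} and Theorem~\ref{Thm_W}, a trapped pair $(x,w)$ has a block with at least $8$ elements. Lemma~\ref{lem:chain} then gives $\ell(w)-\ell(x)\geq7$. This difference is even, so it is at least $8$.
\end{proof}

We need the following elementary properties of positive bases.

\begin{Lemma}[{\cite[Lemma~2.1 and Proposition~2.4]{Py}}]\label{lem:Py}
Let $(A_w)$ be a positive basis. Then $a_{x,w}=0$ unless $x\leq w$. If $sw<w$ then $sA_w=A_w$, and if $ws<w$ then $A_ws=A_w$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
Write
\[
A_w=\sum_y m(y,w)\,C_y.
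\]
By Lemma~\ref{lem:Py}, $m(w,w)=1$, and $m(y,w)=0$ unless $y\leq w$. The subspace of $\R S_n$ fixed by left (respectively right) multiplication by $s$ is spanned by the $C_y$ with $sy<y$ (respectively $ys<y$). So Lemma~\ref{lem:Py} also gives
\begin{equation}\label{eq:descents}
m(y,w)\neq0\quad\Longrightarrow\quad\text{each left (right) descent of $w$ is a left (right) descent of $y$.}
\end{equation}

We claim that $m(x,w)=0$ for every small pair with $x\neq w$. This is enough, because
\[
a_{x,w}=\sum_{x\leq y\leq w}m(y,w)\,P_{x,y}(1),
\]
and if $(x,w)$ is small then so is each pair $(y,w)$ in this sum.

Let $\mathcal S_d$ be the set of small pairs in $S_n$ with length difference $d$. Fix $d\geq1$, and assume inductively that $m$ vanishes on $\mathcal S_{d'}$ for $0<d'<d$.

\smallskip
\emph{Step $1$: an inequality.} Let $(x,w)\in\mathcal S_d$, let $s$ be a left descent of both $x$ and $w$, and put $v=sw$. The element $b_sA_v$ is supported on $[e,w]$ and contains $w$ with coefficient $1$. Hence
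\begin{equation}\label{eq:expand}
b_sA_v=A_w+\sum_{z<w}c_z\,A_z,\qquad c_z\geq0.
\end{equation}
We compare the coefficients of $C_x$ on the two sides.

On the right, only $A_w$ and the $A_z$ with $x\leq z<w$ can contribute. If $x<z<w$, then $m(x,z)=0$ by Proposition~\ref{prop:closed} and induction. The coefficient is therefore $m(x,w)+c_x$.

The left side is $\sum_{y\leq v}m(y,v)\,b_sC_y$. By \eqref{eq:KL}, $C_x$ can occur in $b_sC_y$ only if $y=sx$ or $y\geq x$. If $x\leq y<v$, then $m(y,v)=0$, again by Proposition~\ref{prop:closed} and induction. This leaves $y=sx$ and $y=v$, which are distinct because $x\neq w$. They contribute $m(sx,v)$ and $\mu(x,v)$ respectively. We obtain
\begin{equation}\label{eq:exact}
m(x,w)+c_x=m(sx,sw)+\mu(x,sw),
\end{equation}
and in particular
\begin{equation}\label{eq:key}
m(x,w)\leq m(sx,sw)+\mu(x,sw).
\end{equation}
The same argument gives the analogous inequality for a common right descent.

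\smallskip
\emph{Step $2$: $m$ takes no positive value on $\mathcal S_d$.} Suppose otherwise, and choose $(x,w)\in\mathcal S_d$ with $m(x,w)>0$ and with $\ell(w)$ minimal. Note that $w\neq e$. Let $s$ be a left descent of $w$. By \eqref{eq:descents} it is a left descent of $x$, so $(sx,sw)\in\mathcal S_d$ by Proposition~\ref{prop:closed}. Minimality gives $m(sx,sw)\leq0$, and then \eqref{eq:key} gives $\mu(x,sw)>0$. The same holds for right descents. So $(x,w)$ is trapped, which contradicts Corollary~\ref{cor:notsmall}.

\smallskip
\emph{Step $3$: $m$ takes no negative value on $\mathcal S_d$.} Suppose otherwise, and choose $(x,w)\in\mathcal S_d$ with $m(x,w)<0$ and with $\ell(w)$ maximal. Note that $x\neq w_0$. Let $s$ be a left ascent of $x$. By \eqref{eq:descents} it is a left ascent of $w$, so $(sx,sw)\in\mathcal S_d$. Maximality, together with \eqref{eq:key} applied to $(sx,sw)$, gives
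\[
0\leq m(sx,sw)\leq m(x,w)+\mu(sx,w).
\]
Hence $\mu(sx,w)>0$. Likewise, every right ascent $s$ of $x$ is a right ascent of $w$ and satisfies $\mu(xs,w)>0$.

The left descents of $xw_0$ are the left ascents of $x$, and its right descents are the elements $w_0sw_0$ with $s$ a right ascent of $x$. The same is true for $w$. By \eqref{eq:sym}, what we have just shown says that $(ww_0,xw_0)$ is trapped. This pair is small by Proposition~\ref{prop:closed}, which again contradicts Corollary~\ref{cor:notsmall}.

\smallskip
Thus $m$ vanishes on $\mathcal S_d$, and the induction is complete.
\end{proof}

\begin{Remark}
One can run the same proof with $\mathcal S_d$ replaced by the set of all pairs $x\leq w$ of length difference $d$. Since no trapped pair has odd length difference, the smallest length difference at which a given positive basis deviates from the Kazhdan--Lusztig basis is always even.
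\end{Remark}

\section{Some applications}\label{sec:applications}

\subsection{The monotonicity conjectures}

Kazhdan--Lusztig polynomials satisfy $P_{u,w}(1)\geq P_{v,w}(1)$ whenever $u\leq v\leq w$ \cite{Ir,BM}. Conjecture~7.1 of \cite{Py} asserts that $a_{u,w}\geq a_{v,w}$ for every positive basis. Conjecture~7.2 of \cite{Py} asserts that the two inequalities are strict for the same triples. Both were checked there by computer for $n\leq8$.

For $u\leq w$, let $\widehat u$ be the longest element of the double coset $W_IuW_J$, where $I$ and $J$ are the left and right descent sets of $w$. Then $u\leq\widehat u\leq w$.

\begin{Corollary}\label{cor:mono}
Let $(A_w)$ be a positive basis of $\R S_n$, let $u\leq v\leq w$, and suppose that $(\widehat u,w)$ is small. Then $a_{u,w}\geq a_{v,w}\geq1$, and $a_{u,w}=a_{v,w}$ if and only if $P_{u,w}(1)=P_{v,w}(1)$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:Py}, the coefficients of $A_w$ and of $C_w$ are constant on $(W_I,W_J)$-double cosets. Taking longest double coset representatives preserves the Bruhat order, so $\widehat u\leq\widehat v\leq w$ and $(\widehat v,w)$ is small as well. Theorem~\ref{Thm_Main} now gives $a_{u,w}=P_{u,w}(1)$ and $a_{v,w}=P_{v,w}(1)$.
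\end{proof}

In particular, a counterexample to either conjecture must have $\ell(w)-\ell(\widehat u)\geq8$, and its interval $[\widehat u,w]$ must have a block with at least eight elements. Our argument says nothing about the conjectures for such intervals.

\subsection{Edges of $W$-graphs}

The matrices of the elements $b_s$ in a positive basis define its left and right $W$-graphs \cite[Definition~1.1]{Py}. A priori the edge weights are arbitrary nonnegative real numbers, they may depend on $s$, and an edge may join two permutations of the same parity. None of this happens for short edges.

\begin{Corollary}\label{cor:graph}
Let $(A_w)$ be a positive basis of $\R S_n$. Let $s$ be a simple reflection, and let $v,x\in S_n$ satisfy $sv>v$, $sx<x$, $x\neq sv$ and $\ell(v)-\ell(x)\leq6$. Then the coefficient of $A_x$ in $b_sA_v$ is $\mu(x,v)$. The analogous statement holds on the right.
\end{Corollary}

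\begin{proof}
If $x\not\leq sv$, both numbers are zero. Otherwise $(x,sv)$ and $(sx,v)$ are small, so $m(x,sv)=m(sx,v)=0$ and the result follows from \eqref{eq:exact}.
\end{proof}

\subsection{Torsion in the intersection cohomology of Schubert varieties}

Let $p$ be a prime. The $p$-Kazhdan--Lusztig basis of the Hecke algebra is given by the characters of the indecomposable parity sheaves on the flag variety \cite{JMW,JW}. Denote by ${}^pm_{x,w}$ the entries of its transition matrix to the Kazhdan--Lusztig basis. This matrix is unitriangular for the Bruhat order. Its entries, and the structure constants of the $p$-Kazhdan--Lusztig basis, are Laurent polynomials with nonnegative coefficients \cite[Proposition~4.2]{JW}. As noted in \cite{Py}, the specialisation at $q=1$ is therefore a positive basis.

The primes for which the two bases differ can grow exponentially with $n$ \cite{Wi17}. The codimension in which they first differ, however, never drops below the value seen in $S_8$.

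\begin{Corollary}\label{cor:torsion}
Let $w\in S_n$, and let $X_w$ be the corresponding complex Schubert variety.
\begin{enumerate}\itemsep=0pt
\item[$1)$] If $(x,w)$ is small and $x\neq w$, then ${}^pm_{x,w}=0$ for every prime $p$.
\item[$2)$] The stalks and costalks of $IC(X_w,\Z)$ are torsion-free along every Schubert cell of codimension at most $7$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The proof of Theorem~\ref{Thm_Main} shows that ${}^pm_{x,w}$ vanishes at $q=1$. Its coefficients are nonnegative, so it is zero.

Let $U\subseteq X_w$ be the union of the cells of codimension at most $7$, which is open. Let $\mathcal E$ be the indecomposable parity sheaf with support $X_w$ and coefficients in $\Z_p$. Its stalks and costalks are free, with graded ranks given by the $p$-Kazhdan--Lusztig polynomials \cite{JMW}. By part~1), on $U$ these polynomials are the ordinary Kazhdan--Lusztig polynomials. So $\mathcal E|_U$ satisfies the strict degree bounds which characterise $IC(U,\Z_p)=IC(U,\Z)\otimes\Z_p$. Hence the stalks and costalks of $IC(U,\Z)$ have no $p$-torsion, for any $p$.
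\end{proof}

\begin{Example}\label{eg:sharp}
The permutations $x=[21654387]$ and $w=[62845173]$ have lengths $8$ and $16$, and ${}^2m_{x,w}\neq0$ \cite[Section~5.6]{JW}. So $a_{x,w}>P_{x,w}(1)$ for the $2$-Kazhdan--Lusztig basis. Adding fixed points does not change the Schubert variety, so the same is true in $S_n$ for every $n\geq8$. Here the length difference is $8$ and every block has at most $8$ elements. Both bounds in Theorem~\ref{Thm_Main} are therefore optimal.
\end{Example}

\end{document}
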